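\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\title{On synchronizing pairs and incompletable words:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carpi and D'Alessandro bounded the length of a shortest synchronizing pair
of a finite complete code by means of the incompletable words of finite sets
over an alphabet with one more letter. We give a short proof of their
inequality, with the same constants. It uses no automata and no result of
the theory of codes. The auxiliary incomplete set is written down in one
line: one adds to the code all short words containing the new letter, except
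those that could serve to complete one prescribed word.
\end{abstract}

\section{Introduction}

Two classical extremal questions can be asked about a finite set of words
$X$. If some word occurs in no product of words of $X$, how long is a
shortest such \emph{incompletable} word? If some pair of words
\emph{synchronizes} $X$, in the sense that any message can be split where
the two words meet, how long is a shortest such pair? The first question is
due to Restivo \cite{Restivo}. The second is a counterpart, for sets of
words, of \v Cern\'y's problem on automata \cite{Cerny}.

Consider sets of words of length at most $n$ over $d$ letters. Let
$R_\cF(n,d)$ be the least positive integer bounding the length of a shortest
incompletable word of every such set which is incomplete. Let $C_\cM(n,d)$
be the least positive integer bounding the length $|uv|$ of a shortest
synchronizing pair $(u,v)$ of every such set which is a complete
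synchronizing code. Both numbers exist, since only finitely many sets are
involved. The main theorem of Carpi and D'Alessandro \cite{CD}, announced in
\cite{CD14}, is the inequality
\[
  C_\cM(n,d)\leq 2R_\cF(n,d+1)+2n-2 .
\]

Restivo had conjectured that $R_\cF$ is at most quadratic in $n$. Mika and
Szyku\l a \cite{MS} have since shown that it grows exponentially. Quadratic
bounds were recently obtained by Chandelkar and Chadha \cite{CC} for the
incompletable words of codes, and by Chadha \cite{Chadha} for the
synchronizing words of complete prefix codes. These results do not cover the
synchronization of arbitrary complete codes, and we know of no proof of the
inequality other than the original one.

That proof starts from an unambiguous automaton accepting $X^*$ and adds
transitions for a new letter. The auxiliary set is defined indirectly, as
the minimal generating set of the language of the new automaton. Three
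lemmas then show that this set is incomplete, that its words are short, and
that its shortest incompletable words yield the required inclusion between
sets of states. They rely on the characterizations of codes, completeness
and synchronization in terms of automata.

Here the auxiliary set is defined explicitly, by exclusion. Its words are
short by definition, and the excluded words are those that could complete
one prescribed word, so that incompleteness is almost immediate. What is
left is a single induction of a few lines. We keep from \cite{CD} the ideas
of treating the two words of the pair separately, of putting a new letter in
the place of the last letter of the first word, and of exchanging the first
occurrence of the new letter for the old one.

Section~\ref{prel} fixes the terminology, Section~\ref{mainsec} contains the
proof, and Section~\ref{concl} ends with two questions.

\section{Preliminaries}\label{prel}

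\subsection{Complete and synchronizing sets}

Throughout, $A$ is a finite alphabet, $\epsilon$ is the empty word, and $X$
is a finite subset of $A^*$. The \emph{size} $\ell(X)$ is the largest length
of a word of $X$. The set $X$ is a \emph{code} if each word of $X^*$ has
only one factorization into words of $X$.

\begin{definition}
A word $w\in A^*$ is \emph{completable} in $X$ if $rwt\in X^*$ for some
$r,t\in A^*$, and \emph{incompletable} otherwise. The set $X$ is
\emph{complete} if it has no incompletable word.
\end{definition}

\begin{definition}
A pair $(u,v)\in X^*\times X^*$ is \emph{synchronizing} if, for all
$r,t\in A^*$, the condition $ruvt\in X^*$ implies $ru,vt\in X^*$. A set
having such a pair is called \emph{synchronizing}.
\end{definition}

\subsection{Synchronizing pairs of a code}

For $w\in A^*$ put
\[
  P(w)=\{p\in A^*\mid X^*p\cap A^*w\neq\emptyset\},\qquad
  S(w)=\{s\in A^*\mid sX^*\cap wA^*\neq\emptyset\}.
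\]
These sets take the place of the sets of states used in \cite{CD}.
Cancelling a last letter shows that, for $a\in A$,
\begin{equation}\label{last}
  P(wa)\setminus\{\epsilon\}=P(w)\,a .
\end{equation}

\begin{definition}
Let $u,v\in A^*$. A \emph{bridge} over $(u,v)$ is a pair $(p,s)$ of
non-empty words such that $p\in P(u)$, $s\in S(v)$ and $ps\in X$.
\end{definition}

Thus $(u,v)$ has a bridge exactly when, in some factorization of some word
$ruvt$, a word of $X$ runs across the point between $ru$ and $vt$.

\begin{lemma}\label{bridge}
Let $X$ be a code.
\begin{enumerate}
\item[(i)] A synchronizing pair has no bridge.
\item[(ii)] If $(u,v)$ has no bridge and $ruvt\in X^*$, then $(ru,vt)$ is a
synchronizing pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $(u,v)$ is synchronizing and $ruvt\in X^*$, then $ru,vt\in X^*$.
Hence the unique factorization of $ruvt$ is cut between $ru$ and $vt$.

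(ii) Whenever $r'ruvtt'\in X^*$, its factorization is cut between $u$ and
$v$, so that $r'ru,vtt'\in X^*$. The case $r'=t'=\epsilon$ gives
$ru,vt\in X^*$.
\end{proof}

\section{The main result}\label{mainsec}

We prove the theorem of \cite{CD} in its original form.

\begin{proposition}\label{main}
For all $n,d>0$,
\[
  C_\cM(n,d)\leq 2R_\cF(n,d+1)+2n-2 .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{main}}

Fix a complete synchronizing code $X$ with $\ell(X)\leq n$ over an alphabet
$A$ of $d$ letters, and write $R=R_\cF(n,d+1)$.

\begin{lemma}\label{key}
Suppose that $(u,v)$ has no bridge, while $(w,v)$ has one for every
$w\in A^*$ shorter than $u$. Then $|u|\leq R$.
\end{lemma}

We first deduce the proposition. By Lemma~\ref{bridge}(i) there are pairs
with no bridge. Choose one, $(u,v)$, with $|uv|$ minimal. Lemma~\ref{key}
gives $|u|\leq R$ and, after reversing all words, $|v|\leq R$. Since $X$ is
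complete, $ruvt\in X^*$ for some $r,t$. Deleting the code-words that lie
entirely in $r$ or in $t$, we may take $|r|,|t|\leq n-1$. By
Lemma~\ref{bridge}(ii), the pair $(ru,vt)$ is synchronizing, and its length
is at most $2R+2n-2$.

\begin{proof}[Proof of Lemma \ref{key}]
We may assume that $u=u_0a$ with $a\in A$. Take a new letter $\#$, put
$B=A\cup\{\#\}$, and define
\begin{equation}\label{Y}
  Y=X\cup\{\,y\in B^*\#B^*\mid |y|\leq n,\ y\notin P(u_0)\,\#\,S(v)\,\}.
\end{equation}
This is a set of size at most $n$ over $d+1$ letters, and $Y\cap A^*=X$. It
therefore suffices to check the following two statements.

\medskip\noindent
\emph{The set $Y$ is incomplete.}
Suppose that $a^nu_0\#va^n$ occurs in a product of words of $Y$. The terms
of the product that overlap $u_0\#v$ lie inside $a^nu_0\#va^n$. So one of
them is $p\#s$ with $p,s\in A^*$, and the others belong to $X$. Hence
$p\in P(u_0)$ and $s\in S(v)$, contrary to (\ref{Y}).

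\medskip\noindent
\emph{Every $z\in B^*$ with $|z|<|u|$ is completable in $Y$.}
We use induction on the number of occurrences of $\#$ in $z$. If there is
none, the completeness of $X$ applies. Otherwise write $z=w\#z'$ with
$w\in A^*$. By induction, $rwaz't\in Y^*$ for some $r,t\in B^*$. Factorize
this word over $Y$, and let $pas\in Y$ be the term containing the displayed
letter $a$:
\[
  rw=yp,\qquad z't=sy',\qquad y,y'\in Y^*.
\]

If $s\neq\epsilon$, then $p\#s\in Y$. Indeed, (\ref{Y}) would otherwise give
$p\in P(u_0)$ and $s\in S(v)$, whence $pas\in Y\cap A^*=X$, and $(pa,s)$
would be a bridge over $(u,v)$. Thus $rzt=y\,(p\#s)\,y'\in Y^*$.

If $s=\epsilon$, take a bridge over $(wa,v)$, which exists because
$|wa|<|u|$. By (\ref{last}), its first component is $qa$ with $q\in P(w)$,
say $r'w=xq$ with $r'\in A^*$ and $x\in X^*$. It is not a bridge over
$(u,v)$, so $q\notin P(u_0)$. As $|qa|\leq n$, we get $q\#\in Y$. Thus
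$r'zt=x\,(q\#)\,y'\in Y^*$.
\end{proof}

This completes the proof of Proposition~\ref{main}. The same lemma also
gives the sharper bound obtained in \cite{CD} for prefix codes, that is,
codes in which no word is a proper prefix of another.

\begin{proposition}\label{prefix}
If the code $X$ is moreover prefix, it has a synchronizing pair
$(w,\epsilon)$ with $|w|\leq R_\cF(n,d+1)$.
\end{proposition}

\begin{proof}
Let $(u,v)$ be a synchronizing pair. If $ruvt\in X^*$, then
$ru,v,vt\in X^*$, and $t\in X^*$ because $X$ is prefix. So $(uv,\epsilon)$
is synchronizing and has no bridge. By Lemma~\ref{key}, some pair
$(w,\epsilon)$ with $|w|\leq R$ has no bridge. For a finite complete prefix
code, every word is a prefix of a word of $X^*$ \cite[Chapter~3]{BPR}. Hence
$wt\in X^*$ for some $t$, and Lemma~\ref{bridge}(ii) gives $w\in X^*$.
Applied again with $r=t=\epsilon$, it shows that $(w,\epsilon)$ is
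synchronizing.
\end{proof}

\begin{example}\label{ex}
Take the code $X=\{a,baaa,baab,bab,bb\}$ considered in \cite{CD}, with
$n=4$. The hypothesis of Lemma~\ref{key} holds for $u=aaa$ and $v=\epsilon$,
and one has
\[
  P(aa)=\{\epsilon,a\}\cup A^*aa,\qquad S(\epsilon)=A^*.
\]
To complete $z=a\#$, the proof begins by completing $aa$. If it uses the
code-word $b\,aa\,a$, the first case applies and produces $ba\#a\in Y$. If
it uses the product $a\cdot a$, the second case applies, and the bridge
$(baa,a)$ over $(aa,\epsilon)$ produces $ba\#\in Y$.
\end{example}

\section{Conclusions}\label{concl}

The inequality of Carpi and D'Alessandro comes from one construction: a
shortest pair $(u,v)$ with no bridge gives an incomplete set (\ref{Y}) in
which all words shorter than $u$ are completable. Unique factorization is
needed only for Lemma~\ref{bridge}(i).

The set $Y$ need not be a code: in Example~\ref{ex} it contains $a$, $ba\#$
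and $ba\#a$. So the quadratic bound of \cite{CC} does not apply to it. The
argument leaves the following questions unanswered.
\begin{enumerate}
\item Does the quadratic bound of \cite{Chadha} extend, with some constant,
from prefix codes to all finite complete codes?
\item Can a single auxiliary set bound $|uv|$, and so remove the factor $2$
in front of $R_\cF(n,d+1)$?
\end{enumerate}

\end{document}
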